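\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\Od}{{\mathcal O}}
\newcommand{\Set}{{\mathrm S}}
\newcommand{\depth}{{\mathfrak D}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\dg}{{\mathfrak{dg}}}
\newcommand{\godd}{{\mathfrak g}^{\rm odd}}
\newcommand{\ls}{{\mathfrak{ls}}}
\newcommand{\un}{{\mathfrak u}}
\newcommand{\jj}{{\mathfrak j}}
\newcommand{\kk}{{\mathfrak k}}
\newcommand{\za}{\zeta^{\mathfrak a}}
\newcommand{\zh}{\zeta^{\mathfrak a,1/2}}
\newcommand{\gr}{{\rm gr}}
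\newcommand{\ev}{{\rm ev}}

\title[Almost all multiple zeta values are totally odd]{Almost all multiple zeta values of a given depth are combinations of totally odd interpolated values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the $\frac12$-interpolated motivic multiple zeta values whose entries are all odd, the entry $1$ being allowed.
We show that modulo $\zeta(2)$ they span a Hopf algebra, and that for every fixed $r$ this algebra contains the multiple zeta values of weight $N$ and depth at most $r$ up to codimension $O(N^{r-3})$.
For $N\equiv r \bmod 2$ the latter span a space whose dimension has order $N^{r-1}$.
We also prove, with the same error term and in every depth, Brown's prediction that the Lie algebra generated in depth one is the depth-graded Galois Lie algebra of the totally odd values with entries at least $3$.
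Both results rest on a sharp bound for the space of uneven solutions of the linearised double shuffle equations.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

This paper concerns the question of how many of the multiple zeta values (MZVs)
\[ \zeta(n_1,\ldots,n_r)=\sum_{0<k_1<\cdots<k_r}\frac{1}{k_1^{n_1}\cdots k_r^{n_r}}\qquad (n_i\ge1,\ n_r\ge2) \]
are accounted for by the indices with odd entries.
The number $n_1+\cdots+n_r$ is the weight and $r$ is the depth.
In depth $2$ the answer was found by Gangl, Kaneko and Zagier~\cite{GKZ}: in even weight the values $\zeta({\rm odd},{\rm odd})$ span all double zeta values, and cusp forms produce relations among them.
We prove an asymptotic form of the spanning statement in every depth.

The expected picture is due to Brown~\cite[\S10]{B2}.
Let $\A$ be the algebra of motivic MZVs modulo $\zeta^{\mathfrak m}(2)$, with its depth filtration $\depth$.
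Let $\A^{\rm odd}\subset\gr^\depth\A$ be the span of the totally odd values, that is, the depth-graded values all of whose entries are odd and at least $3$.
The algebra $\gr^\depth\A$ is dual to the enveloping algebra of the depth-graded motivic Lie algebra $\dg$.
Write $\godd$ for the Lie subalgebra of $\dg$ generated by its depth one part.

\begin{conjecture}[Brown]\label{conj}
The pairing between $U(\godd)$ and $\A^{\rm odd}$ is perfect.
\end{conjecture}

Together with Brown's homological form of the Broadhurst--Kreimer conjecture~\cite{BK,B2}, this predicts the dimension of $\A^{\rm odd}$ in terms of cusp forms.
Tasaka~\cite{T} studied that prediction through matrices $C_{N,r}$ and $E_{N,r}$ and related their kernels to period polynomials.
His approach was continued by Dietze, Manai, N\"obel and Wagner~\cite{DMNW} and by Li~\cite{L1,L2}, and Keilthy~\cite{K2} compared the problem with the block filtration.
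In general depth these works construct relations or reduce the problem to further conjectures.
They leave open whether the totally odd values see most of $\dg$, or even most of $\godd$.

Our first result (\S3) settles this point for the Galois action.
The Lie algebra $\dg$ acts on $\A^{\rm odd}$.
Let $\jj$ be the kernel of the action, so that $\dg/\jj$ is the depth-graded Galois Lie algebra of the totally odd values.
Conjecture~\ref{conj} forces $\godd\to\dg/\jj$ to be injective, and Brown's conjectural description of $\dg$ makes it an isomorphism.
Subscripts $N,r$ will denote the part of weight $N$ and depth $r$.
In all estimates $r$ is fixed and $N$ tends to infinity.

\begin{theorem}\label{thmA}
Let $r\ge3$.
The kernel and the cokernel of
\[ \godd_{N,r}\longrightarrow(\dg/\jj)_{N,r} \]
have dimension $O(N^{r-3})$, and so does $\jj_{N,r}$.
For $N\equiv r\pmod 2$ the dimensions of the source and the target have exact order $N^{r-1}$.
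\end{theorem}

The substance of the theorem is the bound for $\jj$.
We prove it in the larger Lie algebra $\ls$ of solutions of the linearised double shuffle equations.
There the exponent $r-3$ is optimal for every $r\ge4$, because of Brown's exceptional elements attached to cusp forms (Theorem~\ref{uneven}).

The second result (\S4) is about the values themselves.
Following Yamamoto~\cite{Y}, put
\begin{equation}\label{half}
\zeta^{1/2}(n_1,\ldots,n_s)=\sum_{\bf m}2^{{\rm dep}({\bf m})-s}\zeta({\bf m}),
\end{equation}
where ${\bf m}$ runs over the indices obtained by replacing some of the commas in $(n_1,\ldots,n_s)$ by plus signs.
This number agrees with $\zeta(n_1,\ldots,n_s)$ modulo lower depth.
Denote its motivic version by $\zh(n_1,\ldots,n_s)\in\A$ and set
\[ \Od=\Q\oplus\big\langle\zh(n_1,\ldots,n_s)\ \big|\ s\ge1,\ \text{all } n_i\text{ odd},\ n_s\ge3\big\rangle_\Q .\]
Up to powers of $2$, these are the values in the two-one formula of Ohno and Zudilin~\cite{OZ}, proved by Zhao~\cite{Zh}.

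\begin{theorem}\label{thmB}
(1) The space $\Od$ is a Hopf subalgebra of $\A$.\\
(2) For every $r\ge3$ we have
\[ \dim_\Q\ \depth_r\A_N\big/\big(\depth_r\A_N\cap\Od\big)=O(N^{r-3}), \]
whereas $\dim_\Q\depth_r\A_N$ has exact order $N^{r-1}$ for $N\equiv r\pmod2$.\\
(3) For every $r\ge3$, both kernels of the pairing between $U(\godd)_{N,r}$ and $\gr^\depth_r\Od_N$ have dimension $O(N^{r-3})$.
\end{theorem}

Here $\Od$ carries the filtration induced from $\A$.
Applying the period map to (2) gives an unconditional statement about real numbers.

\begin{corollary}\label{real}
Let $r\ge3$.
Modulo $\zeta(2)$ times MZVs of weight $N-2$, the real MZVs of weight $N$ and depth at most $r$ lie in the $\Q$-span of $O(N^{r-3})$ of them together with the numbers $\zeta^{1/2}({\bf n})$ of weight $N$ with all entries odd.
\end{corollary}

We do not prove Conjecture~\ref{conj} itself, nor the conjectural formula for the rank of $C_{N,r}$.
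Apart from the error term, Theorem~\ref{thmB}~(3) differs from the conjecture in that $\Od$ allows the entry $1$, and an element of $\Od$ of depth $r$ may involve indices with more than $r$ entries.
The proof uses this freedom.

The paper is organised as follows.
Section~2 collects the facts that we need on the motivic Lie algebra.
Section~3 bounds the space of uneven solutions by showing that they satisfy differential equations with no common factor, and deduces Theorem~\ref{thmA}.
Theorem~\ref{thmB} is proved in Section~4.
A lemma that supplies all our lower bounds is proved in the Appendix.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}

\subsection{The motivic Lie algebra}\label{mot}

The following facts can be found in \cite{DG}, \cite{B1} and \cite[\S\S2--4]{B2}.
We attach the letters $e_0,e_1$ to the forms $dt/t$ and $dt/(t-1)$, so that our $e_1$ is the negative of the one in~\cite{B2}.
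We write $\za({\bf n})\in\A$ for the class of a motivic MZV, shuffle-regularised if the last entry is $1$.

The algebra $\A$ is a graded Hopf algebra and a polynomial ring.
Its graded dual is the enveloping algebra $U(\g)$ of the motivic Lie algebra $\g$, which is free on generators $\sigma_3,\sigma_5,\ldots$ of weights $3,5,\ldots$.
In particular $\g$ is dual to the indecomposables of $\A$.
We view $\g$ inside the free Lie algebra on $e_0,e_1$, equipped with the Ihara bracket $\{\ ,\ \}$.
It acts on $\Q\langle e_0,e_1\rangle$ by
\begin{equation}\label{ihara}
\psi\circ w=\psi w+\delta_\psi(w),
\end{equation}
where $\delta_\psi$ is the derivation with $\delta_\psi(e_0)=[e_0,\psi]$ and $\delta_\psi(e_1)=0$.
This action preserves the right ideal $e_0\Q\langle e_0,e_1\rangle$.
For $a\in U(\g)$ the pairing is
\begin{equation}\label{pair}
\langle a,\za(n_1,\ldots,n_s)\rangle=(-1)^s\cdot\big(\text{coefficient of }e_1e_0^{n_1-1}\cdots e_1e_0^{n_s-1}\text{ in }a\circ1\big).
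\end{equation}

The degree in $e_1$ defines a decreasing filtration $\depth^r\g$, and $\dg$ is the associated graded Lie algebra.
Its depth one part has the basis $\overline\sigma_{2n+1}=({\rm ad}\,e_0)^{2n}e_1$ for $n\ge1$, and $\dg_{N,r}=0$ unless $N\equiv r\pmod2$.
The annihilators $\depth^rU(\g)$ of $\depth_{r-1}\A$ form a multiplicative filtration with associated graded algebra $U(\dg)$.

We use two further properties of an element $\psi\in\g_N$.
First, $\psi$ belongs to the Grothendieck--Teichm\"uller Lie algebra, and so satisfies Drinfeld's relation \cite[\S5]{Dr}
\begin{equation}\label{special}
[e_0,\psi(e_0,e_1)]+[e_\infty,\psi(e_\infty,e_1)]=0,\qquad e_\infty=-e_0-e_1 .
\end{equation}
Second, $\psi$ belongs to the double shuffle Lie algebra of Racinet~\cite{R}.
Thus, if $\langle\psi,\za(N)\rangle=0$, the linear form ${\bf n}\mapsto\langle\psi,\za({\bf n})\rangle$ vanishes on the harmonic product of any two non-empty indices, convergent or not.
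For convergent indices the harmonic product formula holds in $\A$ itself.

\subsection{Polynomial representation}\label{poly}

We follow \cite[\S6]{B2}.
Sending $e_0^{a_0}e_1e_0^{a_1}\cdots e_1e_0^{a_r}$ to $y_0^{a_0}\cdots y_r^{a_r}$ turns a Lie element of weight $N$ and of degree $r\ge1$ in $e_1$ into a homogeneous polynomial $F(y_0,\ldots,y_r)$ of degree $N-r$.
It is invariant under simultaneous translation of the variables.
Put
\begin{align*}
f(x_1,\ldots,x_r)&=F(0,x_1,\ldots,x_r),\\
f^\sharp(u_1,\ldots,u_r)&=f(u_1,u_1+u_2,\ldots,u_1+\cdots+u_r).
\end{align*}
A polynomial in $r$ variables is \emph{alternal} if, for each $0<p<r$, its sum over the shuffles of the first $p$ variables with the last $r-p$ variables is zero.
For $r\ge2$, the linearised double shuffle space $\ls_{N,r}$ of Ihara, Kaneko and Zagier~\cite{IKZ} consists of those $F$ for which $f$ and $f^\sharp$ are both alternal.
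In depth one we take $\ls_{N,1}=\dg_{N,1}$.
Then $\ls$ is a Lie algebra containing $\dg$, and every $F\in\ls_{N,r}$ satisfies
\begin{equation}\label{dihedral}
\begin{aligned}
F(y_0,\ldots,y_r)&=F(-y_0,\ldots,-y_r)=F(y_1,\ldots,y_r,y_0)\\
&=(-1)^{r+1}F(y_r,\ldots,y_0).
\end{aligned}
\end{equation}

Identify the word $e_1e_0^{a_1}\cdots e_1e_0^{a_s}$ with $x_1^{a_1}\cdots x_s^{a_s}$.
Modulo words beginning with $e_0$, the action \eqref{ihara} of $F\in\ls_{N,r}$ on a polynomial $g(x_1,\ldots,x_s)$ is
\begin{equation}\label{circ}
\begin{aligned}
F\circ g={}&F(0,x_1,\ldots,x_r)\,g(x_{r+1},\ldots,x_{r+s})\\
&+\sum_{i=1}^sF(x_i,\ldots,x_{i+r})\Big(g(x_1,\ldots,x_i,x_{i+r+1},\ldots,x_{r+s})\\
&\hspace{42mm}-g(x_1,\ldots,x_{i-1},x_{i+r},\ldots,x_{r+s})\Big).
\end{aligned}
\end{equation}
The action of $\dg$ on the depth-graded values is, up to sign, the transpose of \eqref{circ}.
The bracket with a generator is
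\begin{equation}\label{bracket}
\{\overline\sigma_{m},F\}=\sum_{i\in\Z/(r+2)\Z}(y_i-y_{i+1})^{m-1}\big(F(\widehat y_{i+1})-F(\widehat y_i)\big),
\end{equation}
where $F(\widehat y_j)$ is the value of $F$ at $(y_0,\ldots,y_{r+1})$ with $y_j$ deleted.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Uneven solutions of the linearised double shuffle equations}

\subsection{The kernel of the Galois action}

For a polynomial $F(y_0,\ldots,y_r)$ let
\[ F^\ev=2^{-r-1}\sum_{\varepsilon_0,\ldots,\varepsilon_r=\pm1}F(\varepsilon_0y_0,\ldots,\varepsilon_ry_r) \]
be the sum of its terms in which every exponent is even.
Brown~\cite[\S8]{B2} calls $F$ \emph{uneven} if $F^\ev=0$.
We need a slightly weaker condition.

\begin{definition}
Let $\un_{N,r}$ be the space of those $F\in\ls_{N,r}$ for which every monomial of $F^\ev$ omits at least two of the variables.
\end{definition}

\begin{proposition}\label{kernel}
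The space $\A^{\rm odd}$ is stable under $\dg$, and $\jj_{N,r}\subset\un_{N,r}$.
\end{proposition}
\begin{proof}
Call a monomial in the $x_i$ \emph{good} if all its exponents are even and positive.
The good monomials are those dual to the totally odd values.
For stability we must see that $F\circ g$ contains no good monomial when the monomial $g$ is not good.

Suppose that the $j$-th exponent of $g$ is odd.
The summand $i=j$ of \eqref{circ} then changes sign when $x_j,\ldots,x_{j+r}$ are negated.
Every other summand is odd in the variable which occupies the $j$-th slot of $g$.
Suppose instead that the $j$-th exponent is zero.
Then the summand $i=j$ vanishes and every other summand omits a variable.
In both cases no good monomial occurs.

Now let $F\in\jj_{N,r}$.
Write $F^\ev=F_0+F_1+F_2$, where the monomials of $F_0$, $F_1$ and $F_2$ omit no variable, exactly one variable and at least two variables, respectively.
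Since $F$ kills the totally odd values of weight $N$ and depth $r$, the polynomial $F(0,x_1,\ldots,x_r)$ has no good monomial.
By cyclic symmetry, $F_1=0$.
Since $F$ kills those of weight $N+3$ and depth $r+1$, and $\za(3)\ne0$, the polynomial
\[ F\circ x_1^2=F(0,x_1,\ldots,x_r)\,x_{r+1}^2+(x_1^2-x_{r+1}^2)F(x_1,\ldots,x_{r+1}) \]
has no good monomial either.
Its good part is $(x_1^2-x_{r+1}^2)F_0(x_1,\ldots,x_{r+1})$, so $F_0=0$.
\end{proof}

The main result of this section is the following.

\begin{theorem}\label{uneven}
(1) We have $\dim_\Q\un_{N,r}=O(N^{r-3})$ for every $r\ge3$, and $\un_{N,2}=0$ for large $N$.\\
(2) For every $r\ge4$ there is a constant $c_r>0$ such that, for large $N\equiv r\pmod2$, the uneven elements of $\ls_{N,r}$ span a space of dimension at least $c_rN^{r-3}$.
\end{theorem}

\subsection{Differential equations}

Fix $r\ge2$, and regard the indices $0,\ldots,r$ as residues modulo $r+1$.
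Let $P$ be the ring of translation-invariant polynomials in $y_0,\ldots,y_r$, and put $\partial_i=\partial/\partial y_i$.
The ring
\[ R=\Q[\partial_0,\ldots,\partial_r]/(\partial_0+\cdots+\partial_r) \]
is a polynomial ring in $r$ variables.
It acts on $P$, and the action makes the homogeneous parts $R_d$ and $P_d$ dual to each other.
Let $I\subset R$ be the homogeneous ideal of operators which annihilate $\un_{N,r}$ for all $N$.
By duality,
\begin{equation}\label{hilb}
\dim_\Q\un_{N,r}\le\dim_\Q(R/I)_{N-r}.
\end{equation}
Our aim is to show that $I$ has height at least $2$.

For a proper non-empty subset $J$ of $\{0,\ldots,r\}$, put $\partial_J=\sum_{j\in J}\partial_j$.
This is a non-zero linear form in $R$.
Two such forms are proportional only when the subsets are equal or complementary.

\begin{lemma}\label{first}
Let $m\in\{0,\ldots,r\}$ and $M=\{0,\ldots,r\}\setminus\{m\}$.
Then $I$ contains
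\[ Q_m=\prod_{i\in M}\partial_i^2\prod_{\emptyset\ne J\subsetneq M}\partial_J ,\]
and no linear factor of $Q_m$ is proportional to $\partial_m$.
\end{lemma}
\begin{proof}
The last assertion holds because $|M|=r\ge2$, so that neither $\{m\}$ nor $M$ occurs among the factors.

Let $F\in\un_{N,r}$ and put $G=\big(\prod_{i\in M}\partial_i^2\big)F$.
Every monomial of $F^\ev$ omits some $y_i$ with $i\in M$, and $\partial_i^2$ commutes with sign changes.
Hence $G^\ev=0$.
For $J\subset M$, let $G_J$ be obtained from $G$ by negating the variables $y_j$ with $j\in J$.
As $G$ has even degree, the equation $G^\ev=0$ reads
\begin{equation}\label{web}
\sum_{J\subset M}G_J=0 .
\end{equation}

Since $G$ is translation invariant, $G_J$ is killed by the operator
\[ L_J=\sum_{i\notin J}\partial_i-\sum_{i\in J}\partial_i \]
on $\Q[y_0,\ldots,y_r]$.
Apply $L=\prod_{\emptyset\ne J\subsetneq M}L_J$ to \eqref{web}.
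This leaves $LG=-LG_M$.
The left-hand side is killed by $L_\emptyset$ and the right-hand side by $L_M$.
Since $L_\emptyset+L_M=2\partial_m$, the polynomial $LG$ does not depend on $y_m$.

Let $s$ be the substitution $y_m\mapsto-y_m$.
We have $G_M=sG$, again because $G$ has even degree.
Moreover $sL_Js=-L_{M\setminus J}$, and $L$ has the even number $2^r-2$ of factors.
Thus $s$ commutes with $L$, and $LG_M=s(LG)=LG$.
It follows that $LG=0$.
On $P$ the operator $L_J$ acts as $-2\partial_J$, so $Q_mF=0$.
\end{proof}

{\it Remark}.
The product of all the operators $L_J$ occurs in Keilthy's work~\cite{K1}, as a differential equation satisfied by the block graded motivic Lie algebra.
Here the same operators serve to separate the terms of \eqref{web}.

\subsection{Removing common factors}

The operators $Q_m$ share the factors $\partial_J$ with $2\le|J|\le r-1$.
We remove them by means of the alternality of $f^\sharp$.

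Put $u_i=y_i-y_{i-1}$ for $i\in\Z/(r+1)\Z$.
Then $P$ is the ring of polynomial functions on the hyperplane $u_0+\cdots+u_r=0$.
We write $F[u_0,\ldots,u_r]$ for $F$ in these coordinates, so that $F[u_0,\ldots,u_r]=f^\sharp(u_1,\ldots,u_r)$.
For a permutation $\pi$ of $\{0,\ldots,r\}$, put
\[ F^\pi=F[u_{\pi(0)},\ldots,u_{\pi(r)}] .\]

\begin{lemma}\label{adjacent}
Let $a\ne b$ be in $\{0,\ldots,r\}$.
Every $F\in\ls_{N,r}$ is a linear combination of the polynomials $F^\pi$ with $\pi(0)=a$ and $\pi(1)=b$.
\end{lemma}
\begin{proof}
By \eqref{dihedral}, $F$ is invariant under cyclic permutations of the $u_i$.
We may therefore move $u_a$ to the front and write $F=F[u_a,\alpha,u_b,\beta]$, where $\alpha$ and $\beta$ are sequences of variables.
If $\alpha$ is not empty, use the shuffle relation of $f^\sharp$ for the two sequences $\alpha$ and $(u_b,\beta)$.
In every shuffle other than $(\alpha,u_b,\beta)$ the variable $u_b$ stands further to the left.
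Induction on the position of $u_b$ gives the claim.
\end{proof}

The linear forms in $R$ are the directional derivatives $D_\eta=\sum_i\eta_i\,\partial/\partial u_i$, where $\eta\in\Q^{r+1}$ has sum zero.
We have $\partial_J=D_{\eta(J)}$ with
\[ \eta(J)_i={\bf 1}_J(i)-{\bf 1}_J(i-1). \]
The non-zero entries of $\eta(J)$ are equal to $\pm1$, and their signs alternate in cyclic order.
Writing $\eta\pi=(\eta_{\pi(0)},\ldots,\eta_{\pi(r)})$, the chain rule gives
\begin{equation}\label{chain}
D_\eta(F^\pi)=(D_{\eta\pi}F)^\pi .
\end{equation}

Call a non-zero vector $\eta$ of sum zero \emph{removable} if $I$ contains a product of non-zero linear forms, none of which is proportional to $D_\eta$.

\begin{proposition}\label{removable}
Every non-zero vector of sum zero is removable.
\end{proposition}
\begin{proof}
By Lemma~\ref{first}, a vector is removable in each of the following cases:
\begin{enumerate}
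\item[(i)] it is not proportional to any $\eta(J)$;
\item[(ii)] it is proportional to some $\eta(\{m\})$.
\end{enumerate}
It remains to treat $\eta=\eta(J)$.
We choose $a\ne b$ so that $\eta\pi$ is removable whenever $\pi(0)=a$ and $\pi(1)=b$.

If $\eta$ has at least two entries equal to $1$, take $\eta_a=\eta_b=1$.
Then $\eta\pi$ begins with $(1,1)$, so its signs do not alternate and (i) applies.
Otherwise $\eta$ has exactly two non-zero entries, and we take $\eta_a=1$ and $\eta_b=-1$.
Then $\eta\pi=(1,-1,0,\ldots,0)=\eta(\{0\})$ and (ii) applies.

For each such $\pi$, choose a product $\prod_kD_{\xi_k}\in I$ in which no $\xi_k$ is proportional to $\eta\pi$, and put $T_\pi=\prod_kD_{\xi_k\pi^{-1}}$.
No factor of $T_\pi$ is proportional to $D_\eta$.
By \eqref{chain}, $T_\pi$ kills $F^\pi$ for all $N$ and all $F\in\un_{N,r}$.
Lemma~\ref{adjacent} now shows that $\prod_\pi T_\pi$ belongs to $I$.
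\end{proof}

\noindent
{\it Proof of Theorem~\ref{uneven}} (1).
A prime ideal of height one containing $I$ contains a linear factor $D_\eta$ of $Q_0$, and is therefore generated by $D_\eta$.
This contradicts Proposition~\ref{removable}.
Hence $R/I$ has Krull dimension at most $r-2$.
Its Hilbert function in degree $d$ is therefore $O(d^{r-3})$ for $r\ge3$, and vanishes for large $d$ when $r=2$.
The assertion follows from \eqref{hilb}. \qed

\subsection{Lower bounds and proof of Theorem~\ref{thmA}}

The next lemma is proved in the Appendix.

\begin{lemma}\label{growth}
Let $r\ge1$, and let $N\ge4$ satisfy $N\equiv r+1\pmod2$.
Then the map
\[ \bigoplus_{\substack{k\le N/4\\ k\equiv r\ ({\rm mod}\ 2)}}\ls_{k,r}\longrightarrow\ls_{N,r+1},\qquad (F_k)_k\longmapsto\sum_k\{\overline\sigma_{N-k},F_k\} \]
is injective.
\end{lemma}

We use it in the following way.
Let $\mathfrak b\subset\ls$ be a bigraded subspace stable under brackets with the $\overline\sigma_m$, and let $t\ge0$.
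If $\dim_\Q\mathfrak b_{N,r}\gg N^t$ for large $N\equiv r\pmod 2$, then $\dim_\Q\mathfrak b_{N,r+1}\gg N^{t+1}$ for large $N\equiv r+1\pmod 2$.

\medskip\noindent
{\it Proof of Theorem~\ref{uneven}} (2).
The uneven elements form such a subspace.
Indeed, consider a term $(y_i-y_{i+1})^{m-1}F(\widehat y_{i+1})$ of \eqref{bracket}.
Averaging over the sign of $y_{i+1}$ makes the first factor even in both variables.
Averaging over the remaining signs then replaces $F$ by $F^\ev=0$.
The terms with $F(\widehat y_i)$ are treated in the same way.

Brown~\cite[\S8]{B2} constructs an injective linear map from the restricted even period polynomials of weight $N$ to $\ls_{N,4}$, and shows that its image consists of uneven elements.
Its source has the dimension of the space of cusp forms of weight $N$ for ${\rm SL}_2(\Z)$, which is $N/12+O(1)$ for even $N$.
This settles $r=4$, and the general case follows by induction on $r$. \qed

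\medskip\noindent
{\it Proof of Theorem~\ref{thmA}}.
The bound for $\jj_{N,r}$, and hence for the kernel, follows from Proposition~\ref{kernel} and Theorem~\ref{uneven}~(1).

For the cokernel we may assume that $N\equiv r\pmod2$.
Let $\g^{(r)}$ be the span of the Lie words of length at least $r$ in the $\sigma_m$.
It lies in $\depth^r\g$, and its image in $\dg_{N,r}$ is $\godd_{N,r}$.
Hence
\[ \dim_\Q\dg_{N,r}/\godd_{N,r}\le\dim_\Q(\g/\g^{(r)})_N .\]
All generators have odd weight, so a word of weight $N$ and of length less than $r$ has length at most $r-2$.
There are $O(N^{r-3})$ such words, which bounds the cokernel.

Finally, $\dim_\Q\ls_{N,r}\le\dim_\Q P_{N-r}=O(N^{r-1})$.
Lemma~\ref{growth}, applied repeatedly from $r=1$, gives $\dim_\Q\godd_{N,r}\gg N^{r-1}$. \qed

\medskip
The same count with associative words in place of Lie words gives, for $r\ge3$,
\begin{equation}\label{Uodd}
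\dim_\Q U(\dg)_{N,r}/U(\godd)_{N,r}=O(N^{r-3}).
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thmB}}

The totally odd values of depth $r$ only read off $F^\ev(0,y_1,\ldots,y_r)$, while Theorem~\ref{uneven} requires knowledge of $F^\ev$ for general $y_0$.
We shall recover the missing coefficients from interpolated values with two more entries.
The result is an exact description of the elements of $\g$ which are orthogonal to $\Od$ (Proposition~\ref{exact}).

\subsection{The interpolated product}

Yamamoto~\cite{Y} showed that the harmonic product becomes, in terms of the combinations \eqref{half}, the product $*$ on words in letters $z_1,z_2,\ldots$ defined by
\[ z_kv*z_lw=z_k(v*z_lw)+z_l(z_kv*w)-\tfrac14\,z_{k+l}\diamond(v*w). \]
Here the empty word $1$ is the unit, $z_k\diamond1=0$ and $z_k\diamond z_lw=z_{k+l}w$.
Each merging step adds three entries together, so the words with odd entries span a subalgebra.
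Convergent indices also span a subalgebra.
Therefore $\Od$ is a subalgebra of $\A$.

We record the special case $z_1*w$.
It is the sum of all insertions of $z_1$ into $w$, minus $\frac14$ times the sum of the words obtained from $w$ by replacing two adjacent letters $z_kz_l$ by $z_{k+l+1}$.

\subsection{Key identities}

We use the variables
\[ X=e_0+\tfrac12e_1,\qquad e=\tfrac12e_1, \]
in which $e_0=X-e$ and $e_\infty=-X-e$.
Let $\psi\in\g_N$.
Write $\psi=\psi^++\psi^-$ for its decomposition into the parts of even and of odd degree in $X$.
Then $\psi(e_\infty,e_1)=\psi^+-\psi^-$, and \eqref{special} becomes
\begin{equation}\label{Xe}
[X,\psi^-]=[e,\psi^+].
\end{equation}
Consequently the derivation in \eqref{ihara} is given by
\begin{equation}\label{delta}
\delta_\psi(e)=0,\qquad\delta_\psi(X)=[X,\psi^+]-[e,\psi^-].
\end{equation}
In particular $\delta_\psi(X)$ has odd degree in $X$.

Let $\phi(a_0,\ldots,a_s)$ be the coefficient of $X^{a_0}eX^{a_1}\cdots eX^{a_s}$ in $\psi$.
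Note that $\phi(a_0)=0$, since $\psi$ is a Lie element of weight at least $3$.
For a sequence $v$ of non-negative integers, possibly empty, let $|v|$ be its sum.
We call $v$ \emph{even} if all its entries are even.
The following lemma is a form of Drinfeld's correspondence between special derivations and cyclic words~\cite[\S6]{Dr}.

\begin{lemma}\label{cyclic}
Let $m\ge0$, and suppose that $m+|v|$ is even.
Then $\phi(m,v)=\phi(v,m)$.
Moreover $\phi(i,v,j)=-\phi(v,m)$ for all $i,j\ge0$ with $i+j=m-1$.
\end{lemma}
\begin{proof}
Set $\phi(-1,v,m)=-\phi(v,m)$ and $\phi(m,v,-1)=-\phi(m,v)$.
Let $p,q\ge0$ with $p+q=m$.
Comparing the coefficients in \eqref{Xe} of the word with exponents $(p,v,q)$ gives
\[ \phi(p-1,v,q)=\phi(p,v,q-1). \]
Hence the numbers $\phi(i,v,j)$ with $i,j\ge-1$ and $i+j=m-1$ are all equal.
\end{proof}

The $\g$-module ${\bf M}=\Q\langle e_0,e_1\rangle/e_0\Q\langle e_0,e_1\rangle$ has as a basis the words
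\[ w(a_1,\ldots,a_s)=eX^{a_1}\cdots eX^{a_s}\qquad(s\ge0,\ a_i\ge0). \]
Substitute $e_1=2e$ and $e_0=X-e$ in the words appearing in \eqref{pair}.
The word $w(a_1,\ldots,a_s)$ arises once from each index ${\bf m}$ obtained by merging consecutive entries of $(a_1+1,\ldots,a_s+1)$.
If ${\bf m}$ has depth $d$, its coefficient is $2^d(-1)^{s-d}$.
Thus, for every $a\in U(\g)$,
\begin{equation}\label{coef}
\big(\text{coefficient of }w(a_1,\ldots,a_s)\text{ in }a\circ1\big)=(-2)^s\big\langle a,\zh(a_1+1,\ldots,a_s+1)\big\rangle .
\end{equation}
We write $c(a_1,\ldots,a_s)$ for this number when $a=\psi$.

\begin{lemma}\label{key}
For even sequences we have $c(a_1)=\phi(0,a_1)$, and for $s\ge2$
\begin{equation}\label{key1}
c(a_1,\ldots,a_s)=\phi(0,a_1,\ldots,a_s)-\phi(a_2,\ldots,a_{s-1},a_1+a_s+2).
\end{equation}
For an even sequence $v=(a_0,\ldots,a_r)$ with $r\ge1$ we have
\begin{equation}\label{key2}
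c(0,v)-c(v,0)=\phi(a_0+2,a_1,\ldots,a_r)-\phi(a_0,\ldots,a_{r-1},a_r+2).
\end{equation}
\end{lemma}
\begin{proof}
In ${\bf M}$ an initial letter $X$ may be replaced by $e$, so
\[ c(a_1,\ldots,a_s)=\phi(0,a_1,\ldots,a_s)+\phi(a_1+1,a_2,\ldots,a_s). \]
For $s=1$ the last term is zero.
For $s\ge2$ the second assertion of Lemma~\ref{cyclic} turns it into the last term of \eqref{key1}.
By \eqref{key1},
\begin{align*}
c(0,v)&=\phi(0,0,v)-\phi(a_0,\ldots,a_{r-1},a_r+2),\\
c(v,0)&=\phi(0,v,0)-\phi(a_1,\ldots,a_r,a_0+2).
\end{align*}
Subtracting, and using the cyclic invariance in Lemma~\ref{cyclic}, gives \eqref{key2}.
\end{proof}

For example, let $\psi\in\g_5$ satisfy $\langle\psi,\za(5)\rangle=1$.
Then $\phi(0,4)=-2$ and $\phi(2,2)=-12$.
Modulo products one has $8\zh(1,1,3)\equiv4\za(5)$ and $8\zh(1,3,1)\equiv-6\za(5)$.
For $v=(0,2)$ both sides of \eqref{key2} are therefore equal to $-10$.

\subsection{The annihilator of $\Od$}

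Let ${\bf B}\subset{\bf M}$ be the span of the words $w(a_1,\ldots,a_s)$ with $s\ge1$ in which some $a_i$ is odd or $a_s=0$.

\begin{lemma}\label{stable}
The subspace ${\bf B}$ is a $\g$-submodule.
The annihilator $\Od^\perp\subset U(\g)$ of $\Od$ is the left ideal $\{a\mid a\circ1\in{\bf B}\}$.
\end{lemma}
\begin{proof}
Let $w$ be one of the words spanning ${\bf B}$.
In ${\bf M}$, the element $\psi w$ is a combination of words $w'w$ with $w'$ a basis word, and these lie in ${\bf B}$.
By \eqref{delta}, the derivation $\delta_\psi$ kills $e$ and replaces a letter $X$ by words of odd degree in $X$.
A final letter $e$ therefore remains final.
An odd power of $X$ is either left unchanged or replaced by words of odd degree in $X$, and each such word contains an odd power of $X$.
Hence $\delta_\psi(w)\in{\bf B}$.
The second assertion is \eqref{coef}.
\end{proof}

Stability of interpolated sums under the coaction was studied by Glanois~\cite{Gl} in the setting of alternating sums.
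Put $\kk=\g\cap\Od^\perp$.

\begin{proposition}\label{exact}
For $\psi\in\g_N$ the following conditions are equivalent:
\begin{enumerate}
\item[(a)] $\psi\in\kk$;
\item[(b)] $\phi$ vanishes on all even sequences;
\item[(c)] $\psi$ acts as zero on ${\bf M}/{\bf B}$.
\end{enumerate}
In particular $\kk$ is an ideal of $\g$, and every element of $\gr_\depth\kk\subset\dg$ is uneven.
\end{proposition}
\begin{proof}
Assume (a).
We first show that $c$ vanishes on all even sequences, including those which end in zeros.
We have $\langle\psi,\za(N)\rangle=0$, because $\za(N)$ lies in $\Od$ for odd $N$ and is zero for even $N$.
By \S\ref{mot}, the form ${\bf n}\mapsto\langle\psi,\zh({\bf n})\rangle$ therefore vanishes on all $*$-products of non-empty words.
Suppose that a word $wz_1$ of weight $N$ has odd entries and ends in exactly $t\ge1$ letters $z_1$.
Then $z_1*w$ is $t\cdot wz_1$ plus a combination of words which have odd entries and end in fewer than $t$ letters $z_1$.
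The claim follows by induction on $t$.

By \eqref{key2} and cyclic invariance, the value of $\phi$ on an even sequence does not change when $2$ is moved from one entry to a cyclically adjacent one.
For $0\le s\le N$ with $s\equiv N\pmod2$, it therefore takes a single value $\kappa_s$ on all even sequences with $s+1$ entries and sum $N-s$.
If $N$ is even, then $\kappa_0=\phi(N)=0$.
If $N$ is odd, then $\kappa_1=c(N-1)=0$.
Equation \eqref{key1} gives $\kappa_s=\kappa_{s-2}$ for $s\ge2$.
This proves (b).

Assume (b), and let $w=w(a_1,\ldots,a_s)$ with all $a_i$ even.
By Lemma~\ref{key}, $c$ vanishes on even sequences, so $\psi w\in{\bf B}$.
For even $a$, equation \eqref{delta} gives
\[ \delta_\psi(X^a)=[X^a,\psi^+]-\sum_{i+j=a-1}X^i(e\psi^--\psi^-e)X^j . \]
It suffices to show that no word with an even sequence of exponents occurs here.
For the first term this is immediate from (b).
In the second term such a word could only come from a word of $\psi^-$ with exponents $(p,v,q)$, where $v$ is even and $p+q$ is odd.
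By Lemma~\ref{cyclic} its coefficient is $-\phi(v,p+q+1)$, which is zero by (b).
Hence $\delta_\psi(w)\in{\bf B}$, and (c) holds.

Condition (c) implies (a) by Lemma~\ref{stable}.
It also shows that $\kk$ is an ideal.
Finally, let $\psi\in\kk\cap\depth^r\g$, and let $F$ represent its class in $\dg_{N,r}$.
Then $\phi(a_0,\ldots,a_r)$ is $2^r$ times the coefficient of $y_0^{a_0}\cdots y_r^{a_r}$ in $F$.
So (b) gives $F^\ev=0$.
\end{proof}

\subsection{End of the proof}

Write $U=U(\g)$.

\medskip\noindent
{\it Proof of Theorem~\ref{thmB}} (1).
By Lemma~\ref{stable} we have $U\kk\subset\Od^\perp$.
Thus $\Od$ is contained in the graded dual of $U/U\kk=U(\g/\kk)$.
By the Poincar\'e--Birkhoff--Witt theorem, this dual has the Hilbert series of the symmetric algebra on $\g/\kk$.

On the other hand, by the definition of $\kk$, the image of the positive weight part of $\Od$ in the indecomposables of $\A$ is the graded dual of $\g/\kk$.
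Choose homogeneous elements of $\Od$ which lift a basis of this image.
They are algebraically independent, because $\A$ is a graded polynomial ring.
The algebra they generate lies in $\Od$ and has the same Hilbert series as $U(\g/\kk)$.
Hence
\begin{equation}\label{perp}
\Od^\perp=U\kk .
\end{equation}
Since $\kk$ is an ideal, $U\kk$ is a Hopf ideal, and $\Od$ is a Hopf subalgebra. \qed

\medskip\noindent
{\it Proof of Theorem~\ref{thmB}} (2) {\it and} (3).
Put $\overline\kk=\gr_\depth\kk$.
The space $\gr_\depth(U\kk)$ contains $U(\dg)\overline\kk$.
By the Poincar\'e--Birkhoff--Witt theorem the two spaces have the same dimension in each weight, so they coincide.
The annihilator of $\depth_r\A$ is $\depth^{r+1}U$, so \eqref{perp} gives
\begin{equation}\label{codim}
\dim_\Q\ \depth_r\A_N\big/\big(\depth_r\A_N\cap\Od\big)=\sum_{j\le r}\dim_\Q\big(U(\dg)\overline\kk\big)_{N,j}.
\end{equation}

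We have $\overline\kk_{k,1}=0$, since $(y_1-y_0)^{2n}$ is not uneven.
By Proposition~\ref{exact} and Theorem~\ref{uneven}~(1),
\[ \sum_{k\le N}\dim_\Q\overline\kk_{k,i}=O(N^{i-2})\qquad(i\ge2). \]
Counting indices shows that $\dim_\Q U(\dg)_{k,l}=O(N^{l-1})$ for $k\le N$ and $l\ge1$.
For $2\le i<j$, the products $U(\dg)_{N-k,j-i}\cdot\overline\kk_{k,i}$ with $k\le N$ therefore span a space of dimension
\[ O(N^{j-i-1})\cdot O(N^{i-2})=O(N^{j-3}). \]
The remaining contribution to the $j$-th term of \eqref{codim} is $\overline\kk_{N,j}$, whose dimension is $O(N^{r-3})$ by Theorem~\ref{uneven}~(1).
This proves the estimate in (2).

The dimension of $\depth_r\A_N$ is at most the number of indices of weight $N$ and depth at most $r$, and at least $\dim_\Q\godd_{N,r}$.
By Theorem~\ref{thmA} it has exact order $N^{r-1}$ for $N\equiv r\pmod2$.

For (3), recall that $U(\dg)_{N,r}$ and $\gr^\depth_r\A_N$ are dual to each other.
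By \eqref{Uodd} and (2), the subspaces $U(\godd)_{N,r}$ and $\gr^\depth_r\Od_N$ both have codimension $O(N^{r-3})$.
Each kernel of the restricted pairing lies in the annihilator of one of these subspaces, so it has dimension $O(N^{r-3})$. \qed

\medskip
{\it Remark}.
The only step that calls for the entry $1$ is the use of \eqref{key2}.
To obtain an asymptotic form of Conjecture~\ref{conj} for $\A^{\rm odd}$ itself, one would have to bound the space of $F\in\dg_{N,r}$ for which $F(0,x_1,\ldots,x_r)$ has no good monomial.
Once $y_0$ is set to zero, the terms of \eqref{web} are no longer invariant under translations, and the argument of Lemma~\ref{first} does not apply.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Appendix}

{\it Proof of Lemma~\ref{growth}}.
Put $h=\lfloor N/4\rfloor$, so that every $F_k$ has degree less than $h$.
Assume that $\sum_k\{\overline\sigma_{N-k},F_k\}=0$.
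In \eqref{bracket}, each term with $i\ne0$ has degree less than $h$ in $y_0$ or in $y_1$.
The same must then hold for every monomial in the sum of the terms with $i=0$, which is
\[ T=\sum_k(y_0-y_1)^{N-k-1}\big(F_k(y_0,y_2,\ldots,y_{r+1})-F_k(y_1,y_2,\ldots,y_{r+1})\big). \]

Fix a monomial $\mu$ in $y_2,\ldots,y_{r+1}$.
By homogeneity, its coefficient in $F_k(y,y_2,\ldots,y_{r+1})$ has the form $b_ky^{s_k}$.
Its coefficient in $T$ is the binary form
\[ T_\mu=\sum_kb_k(y_0-y_1)^{N-k-1}(y_0^{s_k}-y_1^{s_k}). \]
This form has at most $2h$ monomials.
It is divisible by $(y_0-y_1)^{N-h}$, and $N-h\ge2h$.
By the Vandermonde determinant, a non-zero polynomial in one variable with at most $2h$ terms vanishes at $1$ to order less than $2h$.
Hence $T_\mu=0$.

A summand of $T_\mu$ with $b_k\ne0$ and $s_k>0$ vanishes along $y_0=y_1$ to order exactly $N-k$.
These orders are distinct, so $b_k=0$ whenever $s_k>0$.
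As $\mu$ was arbitrary, $F_k$ does not depend on its first variable.
By cyclic symmetry it is constant.
An alternal constant is zero when $r\ge2$, and the elements of $\ls$ of depth one have positive degree.
Therefore $F_k=0$ for every $k$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
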